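\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate,hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Optimal orders for the fractional $p$-Laplacian]{Optimal orders in asymptotic expansions and monotone finite differences for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, where the gradient does not vanish, the mean value formulas for the $p$-Laplacian have error $O(r^2)$, and the expansion of del Teso, Medina and Ochoa for the fractional $p$-Laplacian has error $O(r^{2+p(1-s)})$. This holds for all $p>1$, $s\in(0,1)$ and in every dimension. Both orders are optimal, which answers a question of those authors. We also construct expansions of arbitrarily high order with bounded nonnegative kernels.

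These expansions lead to monotone finite difference discretizations whose consistency error on smooth functions is $O(h^{p-\varepsilon})$ away from critical points, for any prescribed $\varepsilon>0$ and every $s$. The previous orders were at most one. The result is sharp: in dimension $d\geq2$, no choice of nonnegative weights reaches $O(h^p)$ unless $p$ is an even integer, and in that case every order can be reached.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $p>1$ and $s\in(0,1)$, write $J_p(\xi):=|\xi|^{p-2}\xi$ and $d_y\phi(x):=\phi(x+y)-\phi(x)$. We study the fractional $p$-Laplacian
\[
-(-\Delta)^s_p\phi(x):=P.V.\int_{\R^d}J_p(d_y\phi(x))\frac{\dd y}{|y|^{d+sp}},
\]
together with its local counterpart $\Delta_p\phi:=\nabla\cdot(|\nabla\phi|^{p-2}\nabla\phi)$.

Our goal is to determine how accurately they can be approximated by operators that keep the maximum principle. We first find the exact order of the known asymptotic expansions (Theorem \ref{thm:two}), and show that in the fractional case every order is possible (Theorem \ref{thm:all}). We then pass to a uniform grid, where a barrier appears at order $p$ (Theorems \ref{thm:disc} and \ref{thm:lower}).

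\subsection{The results and their relation to earlier work}
Asymptotic mean value formulas for the normalized $p$-Laplacian go back to Manfredi, Parviainen and Rossi \cite{MPR}. For $\Delta_p$, the formulas \eqref{Mloc} below were found by Bucur and Squassina \cite{BS} and by del Teso and Lindgren \cite{dTL}; see \cite{dTR} for later formulas of game-theoretical type. An expansion of $(-\Delta)_p^s$ with error $O(r^{2-2s})$, for $p\geq2$, is also given in \cite{BS}.

The closest work to ours is that of del Teso, Medina and Ochoa \cite{dTMO}, who introduced the expansion $\M_r^{s,p}$ recalled in Section \ref{sec:main}. For $C^4$ functions with nonvanishing gradient they obtained the errors $O(r^\gamma)$ in the local case and $O(r^{\gamma+p(1-s)})$ in the fractional one. Here $\gamma=2$ if $p=2$, $p\geq3$ or $d=1$, but only $\gamma<p-1$ otherwise \cite[Theorems 2.3 and 2.5]{dTMO}. They left the optimal error for $p\in(1,3)$ as an open question \cite[Remark 2.4]{dTMO}. We improve their results as follows.
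\begin{enumerate}[$\bullet$]
\item Under the same hypotheses, the optimal exponent is $\gamma=2$ for all $p>1$ and $d\geq1$.
\item For $C^k$ functions, a different nonnegative kernel gives $\gamma=k-2$ in the fractional case.
\item When critical points are allowed, we get $\gamma=p-2$ in the fractional case for smooth functions and all $p>2/(2-s)$. In \cite[Theorem 2.1]{dTMO}, $p\geq2$ and the exponent stops growing at $p=4$.
\end{enumerate}
The loss in \cite{dTMO} comes from expanding $J_p$ near its singularity. We instead take the argument of $J_p$ as a variable of integration, so that $J_p$ is never differentiated there. This device is classical for integrals over level sets, see \cite{GS}. The additional observation needed here is that the Jacobian costs no derivative. The higher-order kernels are obtained by matching moments, an idea used in the linear setting of L\'evy processes by Tankov \cite{Ta}.

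The second part concerns finite differences. Monotone schemes were given for $\Delta_p$ in \cite{dTL2}, and for the fractional Laplacian in \cite{HO}, among others. For $(-\Delta)^s_p$ with $p\neq2$, the only consistency orders for monotone finite differences that we know of are those of \cite[Section 4.1]{dTMO}, which are at most one. For finite element and spectral methods, see \cite{BLN} and \cite{CCH}. We show that, for $d\geq2$ and $p\notin2\N$, the attainable orders away from critical points are exactly those below $p$.

The upper bound rests on an estimate of the trapezoidal rule for $J_p(g)$, with no assumption on the zeros of $g$. Its proof starts from the averaged moduli of smoothness of Sendov and Popov \cite{SP}, and it is related in spirit to work on superposition operators in Besov spaces \cite{Os,BLS}. All our orders are orders of consistency; we do not study the parabolic problem treated in \cite{dTMO}.

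\subsection*{Notation}
Throughout the paper,
\[
\beta:=p(1-s).
\]
We write $B_\rho(x)$ for open balls, $B_\rho:=B_\rho(0)$, and $\sigma$ for surface measure (counting measure on a sphere of dimension zero). We set $\|\phi\|_{C^k_b(\Omega)}:=\max_{0\le j\leq k}\sup_\Omega|D^j\phi|$, where $|D^j\phi|$ is the norm as a multilinear form. We fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and write $\chi(y):=\chi(|y|)$ for $y\in\R^d$. The value of $C$ may vary between occurrences, and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$.

\section{Main results}\label{sec:main}

Unless otherwise stated, $d\geq1$, $p>1$ and $s\in(0,1)$ are arbitrary.

\subsection{Asymptotic expansions}
With $\kappa:=2\big(\fint_{\partial B_1}|y_1|^p\dd\sigma\big)^{-1}$, the local mean value operators are
\begin{equation}\label{Mloc}
\M^p_{r,1}[\phi](x):=\frac{\kappa}{r^p}\fint_{\partial B_r}J_p(d_y\phi(x))\dd\sigma(y),\qquad
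\M^p_{r,2}[\phi](x):=\frac{(p+d)\kappa}{d\,r^p}\fint_{B_r}J_p(d_y\phi(x))\dd y.
\end{equation}
Let $k\geq3$ be an integer. We call a bounded measurable function $m:(0,\infty)\to[0,\infty)$ a \emph{$k$-profile} if $m=1$ on $[1,\infty)$, $m(t)=O(t^{d+sp})$ as $t\to0$, and
\begin{equation}\label{moments}
\int_0^1(m(t)-1)\,t^{\beta-1+2j}\dd t=0\quad\text{for all integers $j$ with }0\leq 2j<k-2.
\end{equation}
Each profile defines an operator with a bounded, integrable and nonnegative kernel:
\[
\M^{s,p}_{r,m}[\phi](x):=\int_{\R^d}J_p(d_y\phi(x))\,\frac{m(|y|/r)}{|y|^{d+sp}}\dd y.
\]
For example, for $a\in(0,1]$ let $m_a(t):=\frac{p+d}{\beta a^{p+d}}t^{d+sp}\mathbf 1_{(0,a)}(t)+\mathbf 1_{[1,\infty)}(t)$. Then
\begin{equation}\label{ma}
\int_0^1(m_a(t)-1)\,t^{\beta-1+2j}\dd t=\frac{(p+d)a^{2j}}{\beta(p+d+2j)}-\frac1{\beta+2j}.
\end{equation}
Thus $m_1$ is a $4$-profile, and $\M_r^{s,p}:=\M^{s,p}_{r,m_1}$ is the expansion of \cite{dTMO}. Our first result gives its exact order.

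\begin{theorem}\label{thm:two}
Let $0<R<1$ and $\phi\in C^4_b(B_R(x))$ with $\inf_{B_R(x)}|\nabla\phi|>0$. Then, for $r<R/2$,
\begin{equation}\label{twoloc}
\Delta_p\phi=\M^p_{r,i}[\phi]+O(r^2)\quad\text{uniformly in }B_{R/2}(x),\quad i=1,2.
\end{equation}
If also $\phi\in L^\infty(\R^d)$, then
\begin{equation}\label{twofrac}
-(-\Delta)^s_p\phi=\M^{s,p}_r[\phi]+O(r^{2+p(1-s)})\quad\text{uniformly in }B_{R/2}(x).
\end{equation}
There are no values of $d,p,s$ for which $O$ can be replaced by $o$ in any of these estimates.
\end{theorem}

The next result covers all orders and describes the error near critical points. Since the operators are homogeneous, normalizing $\phi$ is no restriction.

\begin{theorem}\label{thm:all}
Let $k\geq3$, let $m$ be a $k$-profile and let $0<r<R\leq1$. Let $\phi\in L^\infty(\R^d)$ satisfy $\|\phi\|_{C^k_b(B_R(x))}\leq1$, and put $b:=|\nabla\phi(x)|$. If $p\leq2/(2-s)$, assume $b>0$. Then
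\[
\big|\M^{s,p}_{r,m}[\phi](x)+(-\Delta)^s_p\phi(x)\big|\leq C\,r^{k-2+p(1-s)}\times
\begin{cases}
b^{p-k}&\text{if }p\leq 2/(2-s),\\
(b+r)^{p-k}&\text{if }p>2/(2-s),
\end{cases}
\]
where $C=C(d,p,s,k,m,R)$. If $p\in2\N$, the last factor may be replaced by $1$.
\end{theorem}

Profiles exist for every $k$ by Lemma \ref{lem:profile}. They can be taken \emph{smooth}, by which we mean of class $C^\infty$ and zero near the origin.

\begin{remark}
By \eqref{ma}, $m_a$ is a $6$-profile when $a^2=\frac{\beta(p+d+2)}{(\beta+2)(p+d)}$, which is less than $1$. So shrinking the inner ball of $\M_r^{s,p}$ by this factor already raises the order to $4+p(1-s)$ for $C^6$ functions.
\end{remark}

\subsection{Discretizations}
For $h\in(0,1)$ and $\alpha\in\Z^d$ let $y_\alpha:=h\alpha$. As in \cite{dTMO}, we consider operators of the form
\begin{equation}\label{Lh}
\LL_h\phi(x):=\sum_{\alpha\neq0}J_p(\phi(x+y_\alpha)-\phi(x))\,\omega_\alpha,\qquad \omega_\alpha=\omega_\alpha(h)\geq0,
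\end{equation}
which we call \emph{monotone discretizations}. The consistency error is $E_h[\phi]:=\LL_h\phi+(-\Delta)^s_p\phi$. Our weights are
\begin{equation}\label{weights}
\omega_\alpha:=\frac{h^d\,m(|y_\alpha|/r)}{|y_\alpha|^{d+sp}}.
\end{equation}

\begin{theorem}\label{thm:disc}
Let $k>\max\{p,p/(p-1)\}$ be an integer and $\phi\in C^k_b(\R^d)$. Take the weights \eqref{weights} with a smooth $k$-profile $m$.
\begin{enumerate}[\rm(a)]
\item If $r=h^{p/(k+p-1)}$, then, uniformly in $\{|\nabla\phi|\geq b_0\}$ for each $b_0>0$,
\[
E_h[\phi]=O(h^{\nu_k}),\qquad \nu_k:=p-\frac{p(1+sp)}{k+p-1}.
\]
\item If $p>2/(2-s)$ and $r=h^{p/(2p-1)}$, then $E_h[\phi]=O\big(h^{\frac{p}{2p-1}(2p-2-sp)}\big)$ uniformly in $\R^d$.
\item If $p\in2\N$ and $r=h^{1/2}$, then $E_h[\phi]=O(h^{(k-2)/2})$ uniformly in $\R^d$.
\end{enumerate}
\end{theorem}

In Subsection \ref{sec:orders} we show that the orders of \cite{dTMO} are improved for every $p\neq2$ already on $C^4_b(\R^d)$. We do not claim optimality in (b), or in (a) for a fixed $k$. However, $\nu_k\to p$ as $k\to\infty$, and no weights attain this limit.

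\begin{theorem}\label{thm:lower}
Let $d\geq2$ and $p\notin2\N$. For any sequence $h_n\to0^+$ and any monotone discretizations $\LL_{h_n}$, there is $\phi\in C_c^\infty(\R^d)$ with $\nabla\phi(0)=e_1$ such that
\[
\limsup_{n\to\infty}h_n^{-p}\,|E_{h_n}[\phi](0)|=\infty.
\]
\end{theorem}

Call $\nu>0$ \emph{attainable} if some family \eqref{Lh} satisfies $E_h[\phi](x)=O(h^\nu)$ as $h\to0$, whenever $\phi\in C_c^\infty(\R^d)$ and $\nabla\phi(x)\neq0$. Theorems \ref{thm:disc} and \ref{thm:lower} give at once the following.

\begin{corollary}
Let $d\geq2$. If $p\notin2\N$, then $\nu$ is attainable if and only if $\nu<p$. If $p\in2\N$, every $\nu$ is attainable.
\end{corollary}

\section{Asymptotic expansions and their orders}

In this section we prove Theorems \ref{thm:two} and \ref{thm:all}. There are three steps, which are the same for all $p$.

\smallskip
\noindent\textbf{Step 1.} Show that the spherical mean of $J_p$ of a difference quotient is an odd $C^{k-1}$ function of the radius.

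\noindent\textbf{Step 2.} Rescale and apply Taylor's theorem to expand $\M^p_{\rho,1}[\phi]$ in even powers of $\rho$.

\noindent\textbf{Step 3.} Integrate in $\rho$ and cancel these powers by means of \eqref{moments}.

\subsection{Regularity of the spherical means}

\begin{lemma}\label{lem:smooth}
Let $k\geq3$ and $\psi\in C^k(B_1)$ with $\psi(0)=0$, $|\nabla\psi(0)|=1$, and $|D^j\psi|\leq1$ in $B_1$ for $2\leq j\leq k$. For $|t|<1/4$ and $\theta\in\partial B_1$ define
\begin{equation}\label{gF}
g(t,\theta):=\int_0^1\nabla\psi(\tau t\theta)\cdot\theta\dd\tau,\qquad F(t):=\fint_{\partial B_1}J_p(g(t,\theta))\dd\sigma(\theta).
\end{equation}
Then $F$ is odd, of class $C^{k-1}$, and $\|F\|_{C_b^{k-1}(-1/4,1/4)}\leq C(d,p,k)$.
\end{lemma}

\begin{proof}
Since $g(-t,-\theta)=-g(t,\theta)$, the function $F$ is odd. After a rotation, $\nabla\psi(0)=e_1$, so
\begin{equation}\label{close}
|\nabla\psi(t\theta)-e_1|\leq 1/4,\qquad|g(t,\theta)-\theta_1|\leq1/8.
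\end{equation}
Let $J^0(v):=\chi(8v)J_p(v)$. The function $J_p-J^0$ is $C^\infty$, and the derivatives of $g$ up to order $k-1$ are bounded by $C$. Hence $J_p-J^0$ contributes to $F$ a function with the required bound, and it remains to treat $J^0$. By \eqref{close}, $J^0(g(t,\theta))=0$ unless $|\theta_1|<3/8$. This settles the case $d=1$.

For $d\geq2$ write $\theta=(u,\sqrt{1-u^2}\,\theta')$, with $\theta'$ in the unit sphere of $\R^{d-1}$. Then $\dd\sigma(\theta)=(1-u^2)^{\frac{d-3}2}\dd u\dd\sigma(\theta')$. Fix $\theta'$ and put $G(t,u):=g(t,\theta)$ for $|u|\leq1/2$. Since $G(t,u)=\psi(t\theta)/t$ for $t\neq0$ and $G(0,u)=u$, we have
\[
H(t,u):=\partial_uG(t,u)=\nabla\psi(t\theta)\cdot\partial_u\theta.
\]
Thus \emph{both} $G$ and $\partial_uG$ are $C^{k-1}$ in $(t,u)$, with norms at most $C$. As $e_1\cdot\partial_u\theta=1$ and $|\partial_u\theta|\leq2$, \eqref{close} gives $H\geq1/2$. It also gives $\pm G(t,\pm1/2)\geq3/8$.

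Therefore, for $|v|<3/8$, the equation $G(t,u)=v$ has a unique solution $u=U(t,v)\in(-1/2,1/2)$. By the implicit function theorem and $H\geq1/2$, the function $U$ is $C^{k-1}$ with norm at most $C$. Changing variables,
\[
\int_{-1/2}^{1/2}J^0(G(t,u))(1-u^2)^{\frac{d-3}2}\dd u=\int_{-1/4}^{1/4}J^0(v)\,\frac{(1-U(t,v)^2)^{\frac{d-3}2}}{H(t,U(t,v))}\dd v.
\]
On the right, $t$ appears only in the quotient, which is bounded in $C^{k-1}$ uniformly in $\theta'$. We conclude by integrating in $\theta'$ and differentiating under the integral sign.
\end{proof}

\subsection{Expansion in even powers}
To identify the leading coefficient we use \cite[Theorem 2.1]{dTL}: if $\phi$ is $C^2$ near $x$ and $\nabla\phi(x)\neq0$, then $\M^p_{\rho,1}[\phi](x)\to\Delta_p\phi(x)$ as $\rho\to0$.

\begin{lemma}\label{lem:even}
Let $k\geq3$, $0<R\leq1$, $\|\phi\|_{C^k_b(B_R(x))}\leq1$ and $b:=|\nabla\phi(x)|$. The following hold with $C=C(d,p,k,R)$.
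\begin{enumerate}[\rm(a)]
\item If $b>0$, there are numbers $A_j$, with $A_0=\Delta_p\phi(x)$, such that
\[
\Big|\M^p_{\rho,1}[\phi](x)-\sum_{0\leq2j<k-2}A_j\rho^{2j}\Big|\leq Cb^{p-k}\rho^{k-2}\quad\text{for }0<\rho<bR/4.
\]
\item For $0<\rho<R$, we have $|\M^p_{\rho,1}[\phi](x)|\leq C(b+\rho)^{p-2}$.
\item If $p\in2\N$, an expansion in the same powers holds for all $b\geq0$ and $0<\rho<R$, with remainder at most $C\rho^{k-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b>0$, $\ell:=bR$ and $\psi(z):=d_{\ell z}\phi(x)/(b\ell)$. Since $b\leq1$, $\psi$ is defined in $B_1$, and $|D^j\psi|\leq\ell^{j-1}/b\leq1$ for $2\leq j\leq k$. So Lemma \ref{lem:smooth} applies. From $d_{\rho\theta}\phi(x)=b\rho\,g(\rho/\ell,\theta)$ we get
\begin{equation}\label{MF}
\M^p_{\rho,1}[\phi](x)=\kappa\,b^{p-1}\rho^{-1}F(\rho/\ell),\qquad0<\rho<\ell/4.
\end{equation}
The Taylor polynomial of $F$ of degree $k-2$ at $0$ is odd, and the remainder is at most $C|t|^{k-1}$. This gives the estimate in (a). Letting $\rho\to0$ identifies $A_0$.

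If $\rho<bR/4$, then $b+\rho\asymp b$, and (b) follows from \eqref{MF} and $|F(t)|\leq C|t|$. Otherwise $b+\rho\asymp\rho$, and (b) follows from $|d_{\rho\theta}\phi(x)|\leq b\rho+\rho^2/2\leq C\rho^2$.

For (c), define $g$ and $F$ by \eqref{gF} for $|t|<R$, with $\psi(z):=d_z\phi(x)$. Now $J_p$ is a polynomial, so the odd function $F$ is bounded in $C^{k-1}$. Since $\M^p_{\rho,1}[\phi](x)=\kappa F(\rho)/\rho$, we conclude as before.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:two} and \ref{thm:all}}
Polar coordinates give
\begin{align}
\M^p_{r,2}[\phi](x)&=(p+d)\int_0^1\M^p_{rt,1}[\phi](x)\,t^{p+d-1}\dd t,\label{polar1}\\
\M^{s,p}_{r,m}[\phi](x)+(-\Delta)^s_p\phi(x)&=\frac{\sigma(\partial B_1)}{\kappa}\,r^\beta\int_0^1(m(t)-1)\,\M^p_{rt,1}[\phi](x)\,t^{\beta-1}\dd t.\label{polar2}
\end{align}
By Lemma \ref{lem:even}(b), the last integral converges absolutely if $b>0$ or $p-2+\beta>0$, and then the principal value exists. The second condition is equivalent to $p>2/(2-s)$.

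\begin{proof}[Proof of Theorem \ref{thm:all}]
If $r<bR/4$, insert Lemma \ref{lem:even}(a) in \eqref{polar2}. The polynomial part integrates to zero by \eqref{moments}. The rest is at most $Cb^{p-k}r^{k-2+\beta}$, and $b\asymp b+r$. For $p\in2\N$, the same argument with Lemma \ref{lem:even}(c) proves the last assertion for all $r<R$.

Let now $r\geq bR/4$, so that $b+r\asymp r$. We insert Lemma \ref{lem:even}(b) in \eqref{polar2}. If $p>2/(2-s)$, we use $(b+rt)^{p-2}\leq Cr^{p-2}\max\{1,t^{p-2}\}$ and obtain the bound
\[
Cr^{p-2+\beta}\asymp(b+r)^{p-k}r^{k-2+\beta}.
\]
Otherwise $p<2$, and we use $(b+rt)^{p-2}\leq b^{p-2}\leq Cb^{p-k}r^{k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Normalize $\phi$, and work at each point of $B_{R/2}(x)$ with $k=4$ and radius $R/2$. Since $b$ is bounded below, Lemma \ref{lem:even}(a) gives \eqref{twoloc} for $i=1$ and $r$ below a fixed threshold. For larger $r$ the estimate is trivial, as both terms are bounded. The case $i=2$ follows from \eqref{polar1}, and \eqref{twofrac} follows from Theorem \ref{thm:all} with $m=m_1$.

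For optimality we use the exponential, as in \cite[Remark 2.2]{dTMO}. Take $\phi(y):=\min\{e^{y_1},3\}$ and $x=0$. For every $p>1$,
\[
J_p(e^t-1)+J_p(e^{-t}-1)=2\Big|2\sinh\frac t2\Big|^{p-1}\sinh\frac{(p-1)|t|}2=(p-1)|t|^p\Big(1+\frac{p(p-1)}{24}t^2+O(t^4)\Big).
\]
Hence $\M^p_{\rho,1}[\phi](0)=\Delta_p\phi(0)+A_1\rho^2+O(\rho^4)$ with $A_1>0$. By \eqref{polar1}, the quadratic coefficient of $\M^p_{r,2}[\phi](0)$ is also positive. For $a=j=1$, \eqref{ma} equals $\frac{2(d+sp)}{\beta(\beta+2)(p+d+2)}>0$. So the coefficient of $r^{2+\beta}$ in \eqref{polar2} is positive too.
\end{proof}

\begin{remark}
For $k\geq p>2/(2-s)$, Theorem \ref{thm:all} gives the error $O(r^{p-2+\beta})$ independently of $b$. If $p\notin\N$, no profile does better. Indeed, take $\phi(y):=\min\{y_1^2,1\}$ and $x=rze_1$, with $z>1$ fixed and $r$ small. Then $d_y\phi(x)=y_1(2rz+y_1)$ in $B_r$, and the binomial series turns \eqref{polar2} into
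\[
r^{p-2+\beta}\sum_{j\geq0}c_j\binom{p-1}{2j+1}(2z)^{p-2-2j}\int_0^1(m(t)-1)t^{\beta-1+2j}\dd t,\qquad c_j:=\int_{\partial B_1}|\theta_1|^{p+2j}\dd\sigma.
\]
By the Weierstrass approximation theorem, the moments cannot all vanish. So the sum is nonzero for some $z>1$.
\end{remark}

\section{Monotone discretizations of the fractional $p$-Laplacian}

Here we prove Theorem \ref{thm:disc}. We construct the profiles, estimate the quadrature error at unit scale, and then add up the scales.

\begin{lemma}\label{lem:profile}
For every $k\geq3$ there is a smooth $k$-profile.
\end{lemma}

\begin{proof}
Let $N$ be the number of conditions in \eqref{moments}, and fix $0\leq\zeta\in C_c^\infty(1/2,1)$ with $\zeta\not\equiv0$. For $\varepsilon<1/4$ put
\[
m(t):=1-\chi(t/\varepsilon)+\zeta(t)\sum_{i=0}^{N-1}c_it^{2i}.
\]
Then \eqref{moments} is a linear system for $(c_i)$ with right-hand side $O(\varepsilon^\beta)$. Its matrix $\big(\int\zeta(t)\,t^{\beta-1+2i+2j}\dd t\big)_{i,j}$ is positive definite and independent of $\varepsilon$. Thus $c_i=O(\varepsilon^\beta)$. Since $\chi(t/\varepsilon)=0$ on the support of $\zeta$, we have $m\geq0$ for small $\varepsilon$.
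\end{proof}

The next lemma limits how often a regular function can come close to zero with a given slope.

\begin{lemma}\label{lem:count}
Let $k\geq2$ and $g\in C^k(\R)$ with $|g^{(k)}|\leq1$. Let $I$ be a bounded interval, $\ell>0$ and $0<\lambda\leq1$. Then
\[
Z:=\{u\in I:\ |g'(u)|>\lambda,\ |g(u)|\leq6\lambda\ell\}
\]
is covered by at most $C\lambda^{-1/(k-1)}$ intervals of length $48k\ell$, where $C=C(k,|I|)$.
\end{lemma}

\begin{proof}
Put $\delta:=24k\ell$ and $L:=(\lambda/2)^{1/(k-1)}$. Suppose that an interval of length $L$ contains points $u_1,\dots,u_k\in Z$ with mutual distances at least $\delta$. Let $\Pi(u):=\prod_i(u-u_i)$, and label the points so that $|\Pi'(u_1)|\leq|\Pi'(u_i)|$ for all $i$. The Lagrange basis polynomials $L_i$ satisfy
\[
|L_1'(u_1)|\leq\frac{k-1}\delta,\qquad|L_i'(u_1)|=\frac{|\Pi'(u_1)|}{|u_1-u_i|\,|\Pi'(u_i)|}\leq\frac1\delta\quad(i\neq1).
\]
So the interpolant $P:=\sum_ig(u_i)L_i$ has $|P'(u_1)|\leq12(k-1)\lambda\ell/\delta<\lambda/2$. The interpolation error satisfies $|g-P|\leq|\Pi|/k!$, whence $|g'(u_1)-P'(u_1)|\leq L^{k-1}=\lambda/2$. This contradicts $|g'(u_1)|>\lambda$.

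Hence a $\delta$-separated subset of $Z$ has at most $(k-1)(1+|I|/L)$ points. The intervals of radius $\delta$ centred at the points of a maximal such subset cover $Z$.
\end{proof}

We call $q>0$ \emph{admissible} if either
\[
q\leq p\ \text{ and }\ q<\min\{k,k(p-1)\},\qquad\text{or}\qquad p\in2\N\ \text{ and }\ q\leq k.
\]

\begin{lemma}\label{lem:quad}
Let $k\geq2$, let $q$ be admissible and let $0<h\leq1$. Let $g,\eta\in C^k_b(\R^d)$, with $\eta$ supported in a translate of $[-2,2]^d$, and put $f:=\eta J_p(g)$. Then
\[
\Big|h^d\sum_{\alpha\in\Z^d}f(y_\alpha)-\int_{\R^d}f\dd y\Big|\leq C(d,p,k,q)\,h^q\,\|\eta\|_{C^k_b}\|g\|_{C^k_b}^{p-1}.
\]
\end{lemma}

\begin{proof}
We may assume that both norms are at most $1$. Replace the integrals by sums one variable at a time. Each replacement costs at most $5^{d-1}$ times the largest one-dimensional error, so we may also assume $d=1$.

\emph{Step 1: reduction to finite differences.} Write $\Delta_t^kf(y):=\sum_{i=0}^k(-1)^{k-i}\binom kif(y+it)$. The function $Q(z):=h\sum_{y\in h\Z}f(y+z)$ is $h$-periodic with mean $\int f$, so $\fint_0^hQ(it)\dd t=\int f$ for $i=1,\dots,k$. Therefore $\fint_0^h\Delta^k_tQ(0)\dd t=(-1)^k\big(Q(0)-\int f\big)$, and
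\begin{equation}\label{modulus}
\Big|Q(0)-\int f\Big|\leq h\sum_{y\in h\Z\cap I}D(y),\qquad D(y):=\sup_{0<t<h}|\Delta_t^kf(y)|,
\end{equation}
where $I$ is an interval of length $4+k$. If $p\in2\N$, then $f$ is bounded in $C^k$, so $D\leq Ch^k$ and we are done. From now on $q\leq p$ and $q<\min\{k,k(p-1)\}$.

\emph{Step 2: a scale for each node.} For $\ell>0$ let
\[
\Lambda(y,\ell):=\max\Big\{\ell^{k-1},\ \max_{|u-y|\leq\ell}|g'(u)|\Big\}.
\]
We say that $y$ is \emph{$\ell$-regular} if $|g(y)|\geq2\ell\Lambda(y,\ell)$, and \emph{$\ell$-singular} otherwise. If $y$ is $\ell$-singular, then
\begin{equation}\label{sing}
|g|\leq3\ell\Lambda(y,\ell)\quad\text{in }[y-\ell,y+\ell].
\end{equation}
If $y$ is $\ell$-regular, then $2\ell^k\leq|g(y)|\leq1$, so $\ell<1$. Moreover, $v\mapsto g(y+\ell v)/g(y)$ maps $[-1,1]$ into $[1/2,3/2]$ and has $k$-th derivative bounded by $1$. By interpolation, its intermediate derivatives are bounded by $C$. The chain and product rules then give
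\begin{equation}\label{reg}
|f^{(k)}|\leq C|g(y)|^{p-1}\ell^{-k}\quad\text{in }[y-\ell,y+\ell].
\end{equation}

Let $\ell_n:=2^nkh$ for $n\geq0$, and let $\ell(y)$ be the first $\ell_n$ for which $y$ is singular. Every point is $\ell$-singular when $\ell\geq1$, so $\ell(y)$ exists and $\ell(y)\leq k$. We claim that
\begin{equation}\label{Dbound}
D(y)\leq C(h/\ell)^k\big(\ell\Lambda(y,\ell)\big)^{p-1},\qquad\ell=\ell(y).
\end{equation}
If $\ell=\ell_0$, this follows from \eqref{sing}. Otherwise $y$ is $\ell/2$-regular and $\ell/2\geq kh$. Then \eqref{reg} gives $D(y)\leq Ch^k|g(y)|^{p-1}\ell^{-k}$, and we apply \eqref{sing} to $g(y)$.

\emph{Step 3: summation at one scale.} Fix $\ell\in[kh,k]$, and let $Y_\ell$ be the set of $\ell$-singular points of $h\Z\cap I$. We show that
\begin{equation}\label{onescale}
h\sum_{y\in Y_\ell}\big(\ell\Lambda(y,\ell)\big)^{p-1}\leq C\ell^q.
\end{equation}
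The points with $\Lambda(y,\ell)=\ell^{k-1}$ contribute at most $C\ell^{k(p-1)}\leq C\ell^q$. Every other point satisfies $\lambda<\Lambda(y,\ell)\leq2\lambda$ for some $\lambda=2^i\ell^{k-1}<1$ with $i\geq0$. By \eqref{sing}, such a point lies within distance $\ell$ of the set $Z$ of Lemma \ref{lem:count}, with $I$ enlarged by $k$ on each side. For a given $\lambda$ there are thus at most $C\lambda^{-1/(k-1)}\ell/h$ such points, and they contribute at most
\[
C\ell^p\lambda^{p-1-\frac1{k-1}}\leq C\ell^q\lambda^{\frac{k(p-1)-q}{k-1}}.
\]
Here we used $\ell\leq\lambda^{1/(k-1)}$ and $q\leq p$. The last exponent is positive, so summing over $\lambda$ proves \eqref{onescale}.

Finally, by \eqref{modulus}, \eqref{Dbound} and \eqref{onescale}, the error is at most $C\sum_{n\geq0}(h/\ell_n)^k\ell_n^q$. This is at most $Ch^q$ because $q<k$.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $m$ be a smooth $k$-profile, let $q$ be admissible, $0<h\leq r<1$ and $\|\phi\|_{C^k_b(\R^d)}\leq1$. With the weights \eqref{weights},
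\[
\sup_{\R^d}\big|\LL_h\phi-\M^{s,p}_{r,m}[\phi]\big|\leq C(d,p,s,k,q,m)\,h^q\int_r^4\rho^{\beta-2-q}\dd\rho.
\]
\end{lemma}

\begin{proof}
Fix $x$. Let $\rho_i:=2^ir$, and choose $n$ with $1\leq\rho_n<2$. Since $m=1$ on $[1,\infty)$,
\[
\frac{m(|y|/r)}{|y|^{d+sp}}=\sum_{i=0}^n\rho_i^{-d-sp}\eta_i(y/\rho_i)+\frac{1-\chi(y/\rho_n)}{|y|^{d+sp}},
\]
where $\eta_0(z):=m(|z|)\chi(z)|z|^{-d-sp}$ and $\eta_i(z):=(\chi(z)-\chi(2z))|z|^{-d-sp}$ for $i\geq1$. These are two fixed functions in $C_c^\infty(B_2)$.

The functions $g_i(z):=\chi(z/2)\,d_{\rho_iz}\phi(x)/\rho_i$ are uniformly bounded in $C^k_b(\R^d)$. Substitute $y=\rho_iz$ and apply Lemma \ref{lem:quad} to $\eta_iJ_p(g_i)$ with mesh $h/\rho_i\leq1$. The quadrature error of the $i$-th term is then at most
\[
C\rho_i^{\beta-1}(h/\rho_i)^q\leq Ch^q\int_{\rho_i}^{2\rho_i}\rho^{\beta-2-q}\dd\rho.
\]
We split the last term with a partition of unity formed by the integer translates of a smooth function supported in $[-1,1]^d$. The piece centred at $j\in\Z^d$ has $C^k_b$ norm at most $C(1+|j|)^{-d-sp}$, which is summable. By Lemma \ref{lem:quad} with $g(y)=d_y\phi(x)$, these pieces contribute at most $Ch^q$ in total. This is absorbed in the stated bound, since $r<1$.
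\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Normalize $\phi$. The hypothesis on $k$ implies that $k\geq3$ and that $q=p$ is admissible. In all three cases $h\leq r<1$. We combine Theorem \ref{thm:all}, for $R=1$, with Lemma \ref{lem:scales}, whose bound for $q=p$ is $Ch^pr^{-1-sp}$.

Where $|\nabla\phi|\geq b_0$, this gives
\[
|E_h[\phi]|\leq C\big(r^{k-2+\beta}+h^pr^{-1-sp}\big).
\]
The two terms agree when $r^{k+p-1}=h^p$, which proves (a). For (b) we use $(b+r)^{p-k}\leq r^{p-k}$. The first term becomes $r^{2p-2-sp}$, and the two terms agree when $r^{2p-1}=h^p$. For (c) we take $q=k$ and obtain $|E_h[\phi]|\leq C(r^{k-2}+h^kr^{-1-k})\leq Ch^{(k-2)/2}$.
\end{proof}

\subsection{Precise orders for $C^4$ functions}\label{sec:orders}
Let $\phi\in C^4_b(\R^d)$, let $q$ be admissible for $k=4$, and take $r=h^{q/(q+3)}$. Away from critical points, Theorem \ref{thm:all} and Lemma \ref{lem:scales} give
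\[
E_h[\phi]=O(h^{\nu(q)}),\qquad\nu(q):=\min\Big\{q,\ \frac{q\,(2+\beta)}{q+3}\Big\},
\]
with an extra factor $|\log h|$ if $\beta=q+1$. The function $\nu$ is strictly increasing, and every $q<\min\{p,4,4(p-1)\}$ is admissible.

The orders in \cite[Section 4.1]{dTMO} are $\min\{1,\frac{\gamma+\beta}{\gamma+2}\}$ for $p>2$ and $(p-1)\frac{\gamma+\beta}{\gamma+p}$ for $p<2$, where $\gamma\leq2$. They are at most $\nu(\min\{1,p-1\})$, so we obtain a strictly larger order for every $p\neq2$ and every $s$. For instance, if $p=3$ and $s=1/2$, the order rises from $7/8$ to $7/4$ for $C^4$ functions, and to $3-\varepsilon$ for smooth ones. Note that our quadrature estimate uses the regularity of $\phi$ in all of $\R^d$, whereas \cite{dTMO} requires four derivatives only near $x$.

\section{The barrier at order $p$}

We now prove Theorem \ref{thm:lower}. The idea is to slide a flat piece of the level set $\{\phi=\phi(0)\}$ across the hyperplanes of the grid. The error then oscillates with period $h$, and we measure this oscillation with a Fourier integral. We need a form of a classical lemma of Erd\'elyi \cite{Er}.

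\begin{lemma}\label{lem:osc}
Let $\vartheta\in C_c^\infty(-1,1)$ and $c_p:=-2\ii\,\Gamma(p)\sin(\pi p/2)$. For $\xi\in\R$ and $\lambda\geq1$,
\[
\Big|\lambda^p\int_\R\vartheta(t)e^{\ii\lambda t}J_p(\xi-t)\dd t-c_pe^{\ii\lambda\xi}\vartheta(\xi)\Big|\leq C(p,\vartheta)\frac{(1+|\xi|)^{p-1}}\lambda.
\]
\end{lemma}

\begin{proof}
Fix an integer $N\geq p+1$. If $|\xi|\geq2$, the integrand is smooth and $\vartheta(\xi)=0$, so it suffices to integrate by parts $N$ times. If $|\xi|<2$, the integral equals $e^{\ii\lambda\xi}(I_+-I_-)$, where
\[
I_\pm:=\int_0^\infty u^{p-1}\vartheta(\xi\mp u)e^{\mp\ii\lambda u}\dd u.
\]
Write $\vartheta(\xi\mp u)=e^{-u}\sum_{j=0}^Na_ju^j+v(u)$, where $v$ vanishes to order $N+1$ at $0$. Then $a_0=\vartheta(\xi)$, and the $a_j$ are bounded uniformly in $\xi$. After $N$ integrations by parts, $v$ contributes $O(\lambda^{-N})$. Hence
\[
I_\pm=\sum_{j=0}^N\frac{a_j\Gamma(p+j)}{(1\pm\ii\lambda)^{p+j}}+O(\lambda^{-N})=\vartheta(\xi)\Gamma(p)e^{\mp\ii\pi p/2}\lambda^{-p}+O(\lambda^{-p-1}).\qedhere
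\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\mu_n:=\sum_{\alpha\neq0}\omega_\alpha(h_n)\delta_{h_n\alpha}$ and $\dd\mu:=|y|^{-d-sp}\dd y$. Let $X$ be the set of $\phi\in C^\infty(\R^d)$ supported in $\overline{B_1}$ such that $\phi(y)-y_1$ vanishes to infinite order at $0$. With the topology of uniform convergence of all derivatives, $X$ is a complete metric space. The subset $X_0$ of functions equal to $y_1$ near $0$ is dense, because $\phi-\chi(\cdot/\varepsilon)(\phi-y_1)\to\phi$ as $\varepsilon\to0$. For $\phi\in X$ put
\[
\mathcal E_n(\phi):=E_{h_n}[\phi](0)=\int J_p(\phi)\dd\mu_n-P.V.\int J_p(\phi)\dd\mu.
\]
Each $\mathcal E_n$ is continuous on $X$. Indeed, the first integral is a finite sum. For the second, $J_p$ is locally H\"older continuous, and $|\phi(y)-\tilde\phi(y)|\leq\|\phi-\tilde\phi\|_{C^j_b}|y|^j$ for all $j$ and all $\phi,\tilde\phi\in X$.

Assume, for a contradiction, that
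\begin{equation}\label{contra}
\sup_nh_n^{-p}|\mathcal E_n(\phi)|<\infty\quad\text{for every }\phi\in X.
\end{equation}

\emph{Step 1: convergence of the weights.} Let $0\leq v\in C_c^\infty(B_1\setminus\{0\})$, and choose $\phi\in X_0$ with support disjoint from that of $v$. By \eqref{contra},
\[
\int v^{p-1}\dd(\mu_n-\mu)=\mathcal E_n(\phi+v)-\mathcal E_n(\phi)\to0.
\]
Since $\mu_n\geq0$, the masses $\mu_n(K)$ are bounded for each compact $K\subset B_1\setminus\{0\}$. Every nonnegative $f\in C_c(B_1\setminus\{0\})$ is a uniform limit of functions $v^{p-1}$ supported in one such $K$. Thus
\begin{equation}\label{vague}
\int f\dd\mu_n\to\int f\dd\mu\quad\text{for all }f\in C_c(B_1\setminus\{0\}).
\end{equation}

\emph{Step 2: a uniform bound.} By \eqref{contra} and Baire's theorem, there are $M>0$ and a nonempty open set $V\subset X$ such that $|\mathcal E_n|\leq Mh_n^p$ on $V$ for all $n$. Fix $\phi_0\in V\cap X_0$, and $\rho\in(0,1)$ such that $\phi_0(y)=y_1$ in $B_\rho$.

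Write $y=(y_1,y')$, and let $A:=\{y'\in\R^{d-1}:\varepsilon<|y'|<\rho/2\}$ with $0<\varepsilon<\rho/2$. Take $w,\zeta_0\in C_c^\infty(A)$ with values in $[0,1]$ and $\zeta_0=1$ on the support of $w$. Set
\[
\zeta(y):=\chi(4y_1/\rho)\,\zeta_0(y'),\qquad\text{so that }\zeta\in C_c^\infty(B_\rho\setminus\{0\}).
\]
There is $t_0\in(0,\rho/4)$ such that $\phi_0-t\zeta\in V$ for $|t|\leq t_0$. For these $t$,
\begin{equation}\label{slide}
\Big|\int_{\{\zeta>0\}}\big(J_p(y_1-t\zeta)-J_p(y_1)\big)\dd(\mu_n-\mu)\Big|=|\mathcal E_n(\phi_0-t\zeta)-\mathcal E_n(\phi_0)|\leq2Mh_n^p.
\end{equation}

\emph{Step 3: the frequency of the grid.} Let $\lambda_n:=2\pi/h_n$, and let $0\leq\vartheta\in C_c^\infty(-t_0,t_0)$ with $\int\vartheta=1$. Define $f:=\zeta^{p-1}\vartheta(y_1/\zeta)$ where $\zeta>0$, and $f:=0$ elsewhere. Then $0\leq f\in C_c(B_1\setminus\{0\})$. Apply Lemma \ref{lem:osc} with $\xi=y_1/\zeta$ and multiply by $\zeta^{p-1}$. Since the Fourier transform of $\vartheta$ decays rapidly, we get
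\[
\lambda_n^p\int\vartheta(t)e^{\ii\lambda_nt}\big(J_p(y_1-t\zeta)-J_p(y_1)\big)\dd t=c_pf(y)\,e^{\ii\lambda_ny_1/\zeta}+O(\lambda_n^{-1})
\]
uniformly in $\{\zeta>0\}$. By Step 1, the masses of this set are bounded. Also $c_p\neq0$, because $p\notin2\N$. So \eqref{slide} yields
\begin{equation}\label{freq}
\limsup_{n\to\infty}\Big|\int_{\{\zeta>0\}}f\,e^{\ii\lambda_ny_1/\zeta}\dd(\mu_n-\mu)\Big|\leq M':=\frac{2(2\pi)^pM}{|c_p|}.
\end{equation}
The constant $M'$ does not depend on $\varepsilon$, $w$, $\zeta_0$ or $\vartheta$.

\emph{Step 4: conclusion.} Where $f\neq0$ we have $|y_1|<\rho/4$, and so $\zeta=\zeta_0(y')$. Split $f=wf+(1-w)f$ in \eqref{freq}, with $w=w(y')$. Where $wf\neq0$ we have $\zeta=1$, and $e^{\ii\lambda_ny_1}=1$ on the support of $\mu_n$. By \eqref{vague} and the Riemann--Lebesgue lemma, the contribution of $wf$ tends to $\int wf\dd\mu$. The contribution of $(1-w)f$ has modulus at most $\int(1-w)f\dd(\mu_n+\mu)$, which tends to $2\int(1-w)f\dd\mu$. Substituting $y_1=t\zeta_0(y')$, we conclude that
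\[
M'\geq\int(3w-2)f\dd\mu=\int_A\int_\R\frac{(3w-2)\,\zeta_0^p\,\vartheta(t)}{(t^2\zeta_0^2+|y'|^2)^{(d+sp)/2}}\dd t\dd y'.
\]
First let $\vartheta$ concentrate at $0$. Then let $w\to1$ pointwise in $A$, which forces $\zeta_0\to1$. By dominated convergence,
\[
\int_{\varepsilon<|y'|<\rho/2}\frac{\dd y'}{|y'|^{d+sp}}\leq M'.
\]
Since $d\geq2$, the left-hand side grows like $\varepsilon^{-1-sp}$ as $\varepsilon\to0$. This is a contradiction, so \eqref{contra} fails for some $\phi\in X$.
\end{proof}

\end{document}
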